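# Superstatistical generalised Langevin equation beyond a single domain: long-time law and persistent non-Gaussianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superstatistical generalised Langevin equation assigns one random memory kernel to a whole trajectory, so it describes a particle only until it leaves its initial domain. We remove this restriction for a one-dimensional medium whose domains carry independent heat baths with random, completely monotone kernels. Under one boundedness condition on their distribution, we prove that the largest mean squared displacement reached by time $t$ is of order $t\,(1+\int_1^t\bar K(u)u^{-1/2}du)^{-2}$, where $\bar K$ is the mean kernel. For $\bar K\sim t^{-\alpha}$ this gives normal diffusion if $\alpha>1/2$, the law $t/\ln^2t$ if $\alpha=1/2$, and the doubled exponent $2\alpha$ if $0<\alpha<1/2$. In the last case the position never becomes Gaussian, although the velocity has a Gaussian distribution at every instant.

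## 1. Introduction

The classical theory of Brownian motion predicts a Gaussian displacement with a mean squared displacement (MSD) linear in time. In viscoelastic media the friction depends on the past, and the motion is described by the generalised Langevin equation (GLE) [1]

$$\dot V(t)=-\int_0^tK(t-\tau)V(\tau)\,d\tau+\xi(t),\qquad \mathbb E[\xi(t)\xi(\tau)]=K(|t-\tau|).\tag{1}$$

Its long-time behaviour in a homogeneous medium is well understood. Under regularity conditions, an integrable kernel gives normal diffusion, and $K\sim t^{-\alpha}$ with $0<\alpha<1$ gives an MSD of order $t^\alpha$ [2]. The borderline $K\sim1/t$ gives $t/\ln t$ [3]. The solution is always Gaussian.

### 1.1 Memory in heterogeneous media

Ślęzak, Metzler and Magdziarz [4] obtained non-Gaussian motion by drawing the kernel in (1) at random, once for each trajectory. For exponential and power law kernels they derived ensemble asymptotics, including power-log laws for the MSD. The random kernel represents the domain in which the particle sits, so their results hold until the particle leaves it. For later times they anticipated, without proof, Gaussian diffusion with one effective coefficient.

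Several neighbouring problems have been studied. Memory has been combined with a diffusivity that fluctuates in time [5, 6], and with a static random potential [7]. Homogenisation limits are known for state-dependent GLEs with finitely many bath modes, a class that excludes power law memory [8]. The closest models describe a tracer coupled to a fluctuating Gaussian field. Their diffusivity and kurtosis were computed in adiabatic or weak-coupling limits [9, 10], and the growth of the corrections in low dimensions was read as a possible sign of anomalous diffusion [10]. To our knowledge, the long-time law for a particle crossing domains with random memory has not been determined.

Here we determine it up to constant factors, at any coupling strength and without assuming a parametric form for the kernels. We also prove that the anticipated return to Gaussian diffusion fails when the mean kernel decays like $t^{-\alpha}$ with $0<\alpha<1/2$.

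Section 2 introduces the model and section 3 states the two main theorems. Section 4 applies them to the kernel families of [4], and section 5 summarises the results. The proofs are in the appendix.

## 2. Generalised Langevin equation with random local kernels

### 2.1 Overview of the model

We use units in which the mass, $k_BT$ and the domain size equal one. Fix a smooth function $\varphi\ge0$, supported in $[-1,1]$, with $\int\varphi=1$. Set

$$g(x)=\int_{-\infty}^x\varphi,\qquad \varphi_n(x)=\varphi(x-n),\qquad g_n(x)=g(x-n).$$

Domain $n\in\mathbb Z$ has the kernel $K_n(t)=\int e^{-\lambda t}\nu_n(d\lambda)$, where the $\nu_n$ are independent, identically distributed random measures. Given these, the forces $\xi_n$ are independent centred Gaussian noises with covariances $K_n(|t-\tau|)$. The particle obeys $\dot X=V$ and

$$\dot V=-\gamma V+\sqrt{2\gamma}\,\dot W+\sum_n\varphi_n(X(t))\Big[\xi_n(t)-\int_0^tK_n(t-\tau)\varphi_n(X(\tau))V(\tau)\,d\tau\Big].\tag{2}$$

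Here $\gamma>0$ is the solvent friction and $W$ is a Brownian motion. Initially $X(0)$ is uniform on $[0,1)$ and $V(0)$ is standard normal. Both are independent of each other, of $W$ and of the baths.

Equation (2) is the standard GLE for nonlinear coupling to harmonic baths [11], with baths local in space as in [12]. One may choose $\varphi$ close to the indicator of $[-1/2,1/2]$. While the particle stays where $\varphi_n=1$ and the other profiles vanish, (2) is then exactly the superstatistical GLE of [4], with solvent friction added.

We make one assumption.

**(A)** There are a constant $\kappa\ge1$ and a decomposition $\nu_n=\nu_n^{\rm s}+\nu_n^{\rm f}$ into slow and fast parts, given by the same measurable rule in each domain, such that $\nu_n^{\rm s}$ is supported in $[0,1]$ and

$$\nu_n^{\rm s}([0,1])\le\kappa,\qquad \mathbb E\int\lambda^{-1}\nu_n^{\rm f}(d\lambda)\le\kappa .$$

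This permits kernels singular at $t=0$, unbounded amplitudes and arbitrarily slow decay.

Proposition 1 shows that (2) has a unique solution, and that $V$ is stationary with standard normal marginals. Averages are taken over both the noise and the medium. We write

$$\Delta X(t)=X(t)-X(0),\qquad \delta^2(t)=\mathbb E[\Delta X(t)^2],\qquad r_V(t)=\mathbb E[V(0)V(t)].$$

A tilde denotes the Laplace transform. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant factors.

### 2.2 Bath modes

Call the medium *finite* if $\nu_n=\sum_jm_{nj}^2\delta_{\lambda_j}$, with bounded random amplitudes $m_{nj}\ge0$ and finitely many deterministic rates, each labelled slow or fast. Equation (2) is then equivalent to

$$\begin{aligned}dV&=(F-\gamma V)\,dt+\sqrt{2\gamma}\,dW,\qquad F=\sum_{n,j}m_{nj}\varphi_n(X)z_{nj},\\ dz_{nj}&=-\big(m_{nj}\varphi_n(X)V+\lambda_jz_{nj}\big)dt+\sqrt{2\lambda_j}\,dW_{nj},\end{aligned}\tag{3}$$

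with independent standard normal $z_{nj}(0)$. Indeed, $\xi_n=\sum_jm_{nj}\zeta_{nj}$, where $\zeta_{nj}$ is the Ornstein–Uhlenbeck process obtained by dropping the coupling term from the equation for $z_{nj}$.

The variables

$$y_{nj}=z_{nj}+m_{nj}g_n(x)\tag{4}$$

change only through the relaxation of the bath. They form a noisy picture of a step located at the particle position $x$. Slow modes therefore record the position, which can be estimated from them as in a statistical change-point problem [13].

A heuristic argument suggests the outcome. Let $\bar K=\mathbb E K_0$. Over a time $t$, the modes with $\lambda<1/t$ are frozen. Moving a distance $x$ against them costs an energy of order $|x|\bar K(t)$, with fluctuations of order $\sqrt{|x|\bar K(t)}$. The particle is thus held in a rough well of width $1/\bar K(t)$, which matters when this width is below $\sqrt t$.

## 3. Long-time behaviour

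### 3.1 Mean squared displacement

For $t\ge1$ define

$$\Phi(t)=1+\int_1^t\frac{\bar K(u)}{\sqrt u}\,du,\qquad L(t)=\frac{\sqrt t}{\Phi(t)}.$$

**Theorem 1.** *Under (A), for $0<s\le1$ and $t\ge1$,*

$$\widetilde{r_V}(s)\asymp\Phi(1/s)^{-2},\qquad \max_{u\le t}\delta^2(u)\asymp L(t)^2,\tag{5}$$

*with constants depending only on $\gamma,\varphi,\kappa$. If $L(Mt)/L(t)\to\infty$ as $M\to\infty$, uniformly in $t\ge1$, then also $\delta^2(t)\asymp L(t)^2$.*

In particular, $\delta^2(t)\asymp t$ if $\Phi$ is bounded, and $\delta^2(t)/t\to0$ otherwise. Only the mean kernel enters. Rare domains with strong memory and ubiquitous domains with weak memory thus give the same law.

The extra condition holds whenever $\bar K$ is comparable to a regularly varying function of index $-\alpha<0$. In that case $L$ is comparable to one of index $\min(\alpha,1/2)$, and Potter's bounds apply [14].

### 3.2 Non-Gaussianity

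**Theorem 2.** *Assume (A) and $\bar K(t)\asymp t^{-\alpha}l(t)$ for $t\ge1$, with $l$ slowly varying and $0<\alpha<1/2$. Then $L(t)\asymp1/\bar K(t)$, and the following hold.*

i) *For each $q>0$, $\mathbb E|\Delta X(t)|^q\asymp L(t)^q$ for $t\ge1$.*

ii) *There is a constant $C$ such that, for all $p\ge2$ and $t\ge2$,*

$$\mathbb E\,e^{ip\Delta X(t)/L(t)}\ge e^{-Cp\ln^2p}-C\big(p/L(t)\big)^{2/3}.\tag{6}$$

*Consequently the laws of $\Delta X(t)/L(t)$ are tight, and none of their limit points as $t\to\infty$ is Gaussian.*

The left side of (6) is the intermediate scattering function. In the limit it decays at most almost exponentially in the wave number $p$. The theorem also covers identical, non-random kernels, since thermal fluctuations of the slow modes are enough to create rare narrow wells.

## 4. Specific memory types

### 4.1 Exponential kernel

Let $K_n(t)=B_n^2e^{-2A_nt}$, with $B_n>0$ bounded and independent of $A_n$. Suppose that the density of $A_n$ is comparable to $a^{\alpha-1}$ near zero. Declaring the mode slow when $2A_n\le1$ verifies (A), and $\bar K(t)\asymp t^{-\alpha}$.

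If the kernel is fixed along a trajectory, as in [4], every trajectory is normally diffusive. For the moving particle and $\alpha<1/2$ we instead obtain non-Gaussian subdiffusion, with $\delta^2(t)\asymp t^{2\alpha}$.

### 4.2 Power law kernel

Let $K_n(t)=Z_nt^{2H_n-2}/\Gamma(2H_n-1)$, with $Z_n>0$ independent of $H_n\in(1/2,1)$. Writing $\vartheta=2-2H_n$, we have

$$\nu_n(d\lambda)=Z_n\frac{\sin\pi\vartheta}{\pi}\lambda^{\vartheta-1}d\lambda .$$

If $Z_n$ is bounded, splitting at $\lambda=1$ verifies (A). Otherwise split at $\min(1,Z_n^{-1/\vartheta})$. The slow mass is then at most $1$ and the fast integral at most $1+Z_n^{1/\vartheta}$, so $\mathbb E Z_n^{1/\vartheta}<\infty$ suffices.

Suppose that the density of $H_n$ is comparable to $(h_1-h)^{\beta-1}$ near its upper edge $h_1$. Then, for large $t$,

$$\bar K(t)\asymp t^{-\alpha}(\ln t)^{-\beta},\qquad \alpha=2-2h_1.\tag{7}$$

A fixed exponent $H_n=h_1$ corresponds to $\beta=0$.

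In [4] the MSD is governed by the lower edge of the distribution of $H$, that is, by the most mobile particles. Once particles cross domains, it is governed by the upper edge, that is, by the longest memory. For $\alpha<1/2$ the logarithmic factor then has a positive exponent, as table 1 shows.

## 5. Conclusions

We have extended the superstatistical GLE to particles that cross the medium, and found the order of the MSD for every kernel distribution satisfying (A). The threshold for normal diffusion moves from $\alpha=1$ in a homogeneous bath to $\alpha=1/2$ for independent local baths. For $0<\alpha<1/2$, non-Gaussianity is permanent.

| Parameters in (7) | Order of the MSD |
|---|---|
| $\alpha>1/2$, or $\alpha=1/2$ and $\beta>1$ | $t$ |
| $\alpha=1/2$, $\beta=1$ | $t/(\ln\ln t)^2$ |
| $\alpha=1/2$, $\beta<1$ | $t(\ln t)^{2\beta-2}$ |
| $0<\alpha<1/2$ | $t^{2\alpha}(\ln t)^{2\beta}$, non-Gaussian |
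| $\alpha=0$, $\beta>0$ | $(\ln t)^{2\beta}$, for the running maximum |

*Table 1. Long-time laws from Theorems 1 and 2.*

The results concern one dimension, positive solvent friction and completely monotone kernels, so the case $H<1/2$ of [4] is not covered. We have not determined the prefactors, proved that the limit law in Theorem 2 is unique, or proved a central limit theorem in the normal regime.

## 6. Appendix: Proofs

Let $\bar\nu=\mathbb E\nu_0^{\rm s}$ and $\bar K^{\rm s}(t)=\int e^{-\lambda t}\bar\nu(d\lambda)$, and define

$$a(\lambda)=\bar\nu([0,\lambda]),\qquad \Psi(s)=\int\frac{\bar\nu(d\lambda)}{\sqrt{s+\lambda}}.$$

We have $\sqrt\pi\,\Psi(s)=\int_0^\infty e^{-su}\bar K^{\rm s}(u)u^{-1/2}du$. Since $\bar K^{\rm s}\le\kappa$ is nonincreasing and $\int_0^\infty(\bar K-\bar K^{\rm s})\le\kappa$, it follows that

$$1+\Psi(1/t)\asymp\Phi(t),\qquad t\ge1.\tag{8}$$

We also use the following consequence of convexity. For independent $U_n\in[0,\kappa]$ and real $c$,

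$$\mathbb E\,e^{c\sum U_n}\le\exp\Big(\frac{e^{c\kappa}-1}{\kappa}\sum\mathbb EU_n\Big).\tag{9}$$

**Finite media.** Write $\partial_{nj}=\partial/\partial z_{nj}$ and $\bar a_j=\mathbb Em_{nj}^2$. The generator of (3) is $\mathcal L=\mathcal A+\mathcal S$, where

$$\mathcal A=vD+F\partial_v,\qquad D=\partial_x-\sum m_{nj}\varphi_n\partial_{nj},$$

$$\mathcal S=\gamma(\partial_v^2-v\partial_v)+\sum\lambda_j(\partial_{nj}^2-z_{nj}\partial_{nj}).$$

Note that $Dy_{nj}=0$.

There is no explosion. Given the medium and $\zeta$, the drift of $E=1+X^2+V^2+|z-\zeta|^2$ is at most a constant times $E$ on bounded time intervals, because $\sup_{\tau\le t}|\xi_n(\tau)|=O(|n|)$ almost surely.

Take Lebesgue measure in $x$ and the standard Gaussian measure in $(v,z)$. Then $D^*=-D-F$, so $\mathcal A$ is antisymmetric, while $\mathcal S$ is symmetric. This measure is invariant, and the dynamics is reversible up to the flip $\iota:v\mapsto-v$. For finitely many domains these are classical properties of Langevin dynamics. The general case follows by killing $X$ outside $[-R,R]$ and letting $R\to\infty$.

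Let $Y_t$ denote the full state, including the medium. Call a function *periodic* if it is invariant under a joint shift of $x$ and the domain labels by some positive integer. Taking $X(0)$ uniform over a period leaves the law of $\Delta X$ unchanged and makes $Y_t$ stationary modulo that shift.

A *test function* is a periodic function that depends only on domains within a bounded distance of $x$, and is smooth in $(x,v,z)$ with derivatives of at most exponential growth.

**Proposition 1.** *Under (A), equation (2) has a unique global solution. It is the limit in law of solutions in finite media that satisfy (A) with the same $\kappa$, whose functions $\Psi$ converge to the given one, and whose functions $a$ are at least the given one. All moments of $\Delta X(t)$ converge, and $V$ is stationary with standard normal marginals.*

*Proof.* Round the slow rates down to the grid $2^{-N}\mathbb Z$. Keep only fast rates in $[1/N,N]$ and round them up. Discard the fast part in domains where $\int\lambda^{-1}d\nu_n^{\rm f}>N$. These finite media have the stated properties.

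Their kernels converge in $L^1_{\rm loc}$. Given the medium, the Gaussian processes $\Xi_n=\int_0^\cdot\xi_n$ converge in law in the locally uniform topology. Indeed, their covariances converge, and the variances of their increments over short lags are uniformly at most linear in the lag. We couple them to converge almost surely.

Integrate (2) in time, using

$$\int_0^t\varphi_n(X)\xi_n\,d\tau=\varphi_n(X(t))\Xi_n(t)-\int_0^t\Xi_n\varphi_n'(X)V\,d\tau .$$

By contraction, the resulting Volterra equation has a unique local solution, which depends continuously on $(\Xi_n,K_n)$. By Gronwall's inequality it continues as long as $X$ stays bounded.

In every finite medium, $\|\sup_{u\le t}|\Delta X(u)|\|_q\le t\|V(0)\|_q$. This excludes explosion of the limit and gives convergence of the moments. Stationarity and the marginals pass to the limit. ∎

It therefore suffices to prove the main estimates for finite media, with constants independent of the discretisation. From now on the medium is finite.

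Write $\langle f,k\rangle=\mathbb E[fk]$ and $\mathcal R=(s-\mathcal L)^{-1}$, so that $\widetilde{r_V}(s)=\langle v,\mathcal Rv\rangle$. Define

$$\|u\|_+^2=\langle u,(s-\mathcal S)u\rangle,\qquad \|k\|_-^2=\langle k,(s-\mathcal S)^{-1}k\rangle,$$

$$\nabla_z\theta=(\sqrt{\lambda_j}\,\partial_{nj}\theta)_{n,j},\qquad \nabla\theta=(\gamma^{-1/2}D\theta,\nabla_z\theta).$$

The next proposition is a form of the standard variational bounds for non-reversible resolvents [15, 16].

**Proposition 2.** *For periodic $f,k\in L^2$,*

$$|\langle k,\mathcal Rf\rangle|\le\|k\|_-\langle f,\mathcal Rf\rangle^{1/2}.\tag{10}$$

*If $e$ and $\rho$ are test functions independent of $v$, with $\mathbb E\rho=1$, and $\theta=x+e$, then*

$$\widetilde{r_V}(s)\le\mathbb E\big[|\nabla\theta|^2+se^2\big],\tag{11}$$

$$1/\widetilde{r_V}(s)\le\|v\rho\|_+^2+\gamma^{-1}\mathbb E(D\rho)^2+\|(D+F)\rho\|_-^2.\tag{12}$$

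*Proof.* Put $\hat f=\int_0^\infty e^{-st}f(Y_t)\,dt$. By stationarity,

$$[f,k]:=s\,\mathbb E[\hat f\hat k]=\tfrac12\big(\langle f,\mathcal Rk\rangle+\langle k,\mathcal Rf\rangle\big),\tag{13}$$

and this form is positive semidefinite. For a test function $u$, Itô's formula and time reversal give $\mathcal R(s-\mathcal L)u=u=\mathcal R^*(s-\mathcal L^*)u$, where $\mathcal L^*=\mathcal S-\mathcal A$. Hence, for $k=(s-\mathcal S)u$,

$$2\langle k,\mathcal Rf\rangle=\langle(s-\mathcal L)u,\mathcal Rf\rangle+\langle u,f\rangle=2[(s-\mathcal L)u,f].$$

Also $[(s-\mathcal L)u,(s-\mathcal L)u]=\|u\|_+^2=\|k\|_-^2$, so the Cauchy–Schwarz inequality gives (10). Such $k$ are dense, because they include the local Hermite polynomials in $(v,z)$.

For (11), write $v=vD\theta+(s-\mathcal S)e-(s-\mathcal L^*)e$. The last term contributes $\langle e,v\rangle=0$ to $\langle v,\mathcal Rv\rangle$. The other two are orthogonal by parity, and $\|vD\theta\|_-^2\le\mathbb E(D\theta)^2/\gamma$. Now apply (10).

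For (12), apply (10) to $1=\langle(s-\mathcal L^*)(v\rho),\mathcal Rv\rangle$, using

$$(s-\mathcal L^*)(v\rho)=(s-\mathcal S)(v\rho)+(v^2-1)D\rho+(D+F)\rho .$$

The three terms have different Hermite degrees in $v$, so they are orthogonal. The middle one has squared norm at most $2\mathbb E(D\rho)^2/(2\gamma)$. ∎

**Proposition 3.** *For $0<s\le1$, $\widetilde{r_V}(s)\gtrsim(1+\Psi(s))^{-2}$.*

*Proof.* We smear the step in (4) over a width adapted to each mode. Let $\Psi_+=1+\Psi(s)$. Put $\ell_j=1$ for fast modes and

$$\ell_j=\max\Big(1,\frac1{\Psi_+\sqrt{s+\lambda_j}}\Big)$$

for slow modes. Define

$$\mu_{nj}=m_{nj}\Big[g\Big(\frac{x-n}{\ell_j}\Big)-g_n(x)\Big],\qquad f_{nj}=\frac{m_{nj}}{\ell_j}\varphi\Big(\frac{x-n}{\ell_j}\Big),\qquad f^0_{nj}=m_{nj}\varphi_n(x),$$

and take $\rho=\exp(\mu\cdot z-|\mu|^2/2)$. Differentiation gives

$$D\rho=\rho\big[(f-f^0)\cdot(z-\mu)-f^0\cdot\mu\big],\qquad (D+F)\rho=\rho\,f\cdot(z-\mu).$$

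Averaging over $z$ alone gives, for any vector $c$ independent of $z$,

$$\mathbb E_z\rho^2=e^{|\mu|^2},\qquad \mathbb E_z\big[\rho^2(c\cdot(z-\mu))^2\big]\le|c|^2e^{2|\mu|^2}.$$

Both $\mu$ and $f-f^0$ vanish on fast modes. The slow parts of $f$ and $f^0$ have squared norms $\lesssim\kappa\sum_n\max(1,|x-n|)^{-2}\lesssim1$. Since slow rates are at most one, the first two terms of (12) are $\lesssim\mathbb Ee^{2|\mu|^2}$.

In the third term, treat the slow modes with $\lambda_j<s$ by the bound $\|k\|_-^2\le\|k\|_2^2/s$. For the other modes use the Gaussian integration by parts $\langle\rho(z_{nj}-\mu_{nj})f_{nj},u\rangle=\langle\rho f_{nj},\partial_{nj}u\rangle$ and the duality of $\|\cdot\|_\pm$. This yields

$$\|(D+F)\rho\|_-^2\lesssim\mathbb E\Big[e^{2|\mu|^2}\sum_nd_n\Big],\qquad d_n=\sum_{j\text{ slow}}\frac{f_{nj}^2}{s+\lambda_j}+\sum_{j\text{ fast}}\frac{f_{nj}^2}{\lambda_j}.$$

Fix $x$ and put $U_n=\sum_j\mu_{nj}^2\le\kappa$. The pairs $(U_n,d_n)$ are independent, and

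$$\sum_n\mathbb EU_n\lesssim\sum_{j:\ell_j>1}\bar a_j\ell_j\le1,\qquad \sum_n\mathbb Ed_n\lesssim\kappa+\sum_{j\text{ slow}}\frac{\bar a_j}{\ell_j(s+\lambda_j)}\lesssim\Psi_+^2 .$$

By (9), $\mathbb Ee^{2|\mu|^2}\lesssim1$. By independence and $U_n\le\kappa$, also $\mathbb E[e^{2|\mu|^2}d_n]\lesssim\mathbb Ed_n$. The right side of (12) is therefore $\lesssim\Psi_+^2$. ∎

For the upper bound we estimate $x$ from the bath. A *lattice* is a set $\Lambda=n_0+b\mathbb Z$ with integer spacing $b\ge1$. An *estimator on $\Lambda$* is a function $\theta=x+e$, where $e$ is a bounded test function depending only on $x$ and the domains in $\Lambda$. In Propositions 4 and 5, $\|\cdot\|_q$ denotes the supremum over $x$ of the $L^q$ norm at fixed $x$.

The first estimator is a block version of the Bayesian change-point estimator [13].

**Proposition 4.** *If $a(\lambda)>0$, there are estimators $\theta_R=x+e_R$ on $\Lambda$ such that, for each $q\ge1$ and uniformly in $R$,*

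$$\|e_R\|_q\lesssim\frac b{a(\lambda)},\qquad \|\nabla_z\theta_R\|_q\lesssim\frac{b\sqrt\lambda}{a(\lambda)},$$

*and $\|D\theta_R\|_q\to0$ as $R\to\infty$.*

*Proof.* All sums over $j$ run over slow modes with $\lambda_j\le\lambda$. Set $\ell=b\lceil\kappa/a(\lambda)\rceil$ and $I_k=\Lambda\cap(k\ell,(k+1)\ell]$, and define

$$Q_k=\sum_{n\in I_k,\,j}m_{nj}^2,\qquad T_k=\sum_{n\in I_k,\,j}m_{nj}y_{nj}-\tfrac12Q_k .$$

Then $\kappa\le\mathbb EQ_k\le2\kappa$. Let $S_0=0$ and $S_k-S_{k-1}=T_k$. For $R\ge2$ let $p_k$ be the probability distribution on $|k-i|\le R$ proportional to $e^{S_k}$, and put $\theta^i=\ell\sum_kkp_k$. This depends only on $y$ and the medium, so $D\theta^i=0$.

Consider $i=0$ and $|x|\le\ell$. Given the medium, the $T_k$ are independent Gaussians with variances $Q_k$. Their means are $-Q_k/2$ for $k\ge2$ and $Q_k/2$ for $k\le-3$, and lie between these values otherwise.

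Each outer block therefore contributes a factor $\mathbb Ee^{-Q_k/8}$ to $\mathbb Ee^{S_k/2}$, and by (9) this factor is bounded away from $1$. The four central blocks contribute bounded factors. Hence $\mathbb Ee^{S_k/2}\lesssim e^{-c|k|}$ for some $c>0$. Since $p_k\le\min(1,e^{S_k})$,

$$\|p_k\|_q\lesssim e^{-c|k|/q}.\tag{14}$$

In particular $\|\theta^0-x\|_q\lesssim\ell$.

Next, $\partial\theta^0/\partial T_u=\ell\operatorname{Cov}_p(k,1_{k\ge u})$. For $u\le0$ we replace the indicator by $-1_{k<u}$. Then (14) and Hölder's inequality give $\|\partial\theta^0/\partial T_u\|_q\lesssim\ell e^{-c_q|u|}$ for all $u$. The moments of $Q_u$ are bounded by (9), and

$$|\nabla_z\theta^0|\le\sqrt\lambda\sum_u\sqrt{Q_u}\,|\partial\theta^0/\partial T_u|.$$

So $\|\nabla_z\theta^0\|_q\lesssim\ell\sqrt\lambda$.

Finally set $\theta_R=\sum_i\omega(x/\ell-i)\theta^i$, where the translates of $\omega\ge0$ form a smooth partition of unity and $\omega$ is supported in $[-1,1]$. The two bounds persist. Neighbouring windows differ only in their end blocks, so (14) gives $\|D\theta_R\|_q\lesssim Re^{-cR/q}$. ∎

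A single scale misses the logarithms at the threshold. We therefore correct the estimator repeatedly, in the spirit of scale-by-scale homogenisation [17]. Each step uses a fresh sublattice, which keeps it independent of the previous steps.

**Proposition 5.** *There is a constant $C_0$ such that, for every lattice of spacing $b$ and every $s>0$ with $\Psi(s)>0$, some estimator $\theta=x+e$ on that lattice satisfies*

$$\|e\|_4\le r,\qquad \big\||\nabla\theta|(1+|e|/r)\big\|_2\le\sqrt s\,r,\qquad\text{where } r=\frac{C_0b}{\sqrt s\,\Psi(s)}.\tag{15}$$

*Proof.* We will choose large constants $M_1,M_2$, and then $C_0$. Implied constants do not depend on these three.

If $\Psi(s)/b\le1$, take $\theta=x$ and $C_0\ge\gamma^{-1/2}$. We now argue by induction on the least integer $N\ge0$ with $\Psi(s)/b\le8^N$.

Choose $s_*>s$ with $\Psi(s_*)=\Psi(s)/4$, and let $J$ be the set of slow modes with $\lambda_j\le s_*$. The remaining slow modes contribute at most $\sqrt2\,\Psi(s_*)$ to $\Psi(s)$. Hence

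$$\sum_{j\in J}\frac{\bar a_j}{\sqrt{s+\lambda_j}}\ge\tfrac12\Psi(s).\tag{16}$$

If $s_*\le M_2s$, then (16) gives $a(s_*)\ge\sqrt s\,\Psi(s)/2$. Proposition 4 with $\lambda=s_*$, $q=4$ and large $R$ then gives (15), provided $C_0$ is large in terms of $M_2$.

Suppose now that $s_*>M_2s$. Split the lattice into two lattices $\Lambda',\Lambda''$ of spacing $2b$. The induction hypothesis applies to $(\Lambda',s_*)$. It gives an estimator $\theta_*=x+e_*$ satisfying (15) with $s_*$ and $r_*$ in place of $s$ and $r$, where

$$\sqrt{s_*}\,r_*=8\sqrt s\,r,\qquad r_*\le8r/\sqrt{M_2}.$$

*The correction.* For $j\in J$ set

$$\ell_j=M_1r\sqrt{\frac s{s+\lambda_j}},\qquad Q=\sum_{j\in J}\frac{\bar a_j\ell_j}{2b},\qquad \pi_j=\frac{\bar a_j\ell_j}{2bQ}.$$

Then $\sum\pi_j=1$ and $M_1r_*/12\le\ell_j\le M_1r$. By (16), $Q\ge M_1C_0/4$. Since $\sqrt s\,\Psi(s)\le\kappa$ for all $s$, both $b/r$ and $b/\ell_j$ are $\lesssim1/C_0$.

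Fix a smooth function $w$ supported in $[-1,1]$, with $0\le w\le1$ and $w(0)=1$. Define

$$U(u)=\frac1Q\sum_{j\in J}\ell_j\sum_{n\in\Lambda''}w\Big(\frac{u-n}{\ell_j}\Big)m_{nj}y_{nj}-\sum_{j\in J}\pi_j\ell_j\int_0^\infty w,$$

and put $\theta=\theta_*+U(\theta_*)$. At fixed $u$ we have $DU=0$. Therefore

$$\nabla\theta=(1+U'(\theta_*))\nabla\theta_*+(\nabla U)(\theta_*).\tag{17}$$

*Mean of the correction.* Fix $x$ and condition on the variables in $\Lambda'$. This fixes $u=\theta_*=x+e_*$ and leaves the law of the variables in $\Lambda''$ unchanged. In particular, $m_{nj}y_{nj}$ has conditional mean $\bar a_jg_n(x)$.

Replace the sums over $\Lambda''$ by integrals, at an error bounded by the total variation of the summand, and replace $g$ by a sharp step. The conditional means are

$$\mathbb EU=-\sum_j\pi_j\ell_j\int_0^{e_*/\ell_j}w+O(b),\qquad \mathbb EU'=-\sum_j\pi_jw(e_*/\ell_j)+O\Big(\frac b{\min_j\ell_j}\Big).$$

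The sum in the first formula lies between $0$ and $e_*$.

*Fluctuations.* Let $c_{nj}$ be deterministic coefficients with $|c_{nj}|\le\sigma/Q$ that vanish for $|u-n|>\ell_j$. Then $\sum c_{nj}^2\bar a_j\lesssim\sigma^2/Q$, and we claim that

$$\Big\|\Big(\sum c_{nj}^2m_{nj}^2\Big)^{1/2}\Big\|_4+\Big\|\sum c_{nj}\big(m_{nj}y_{nj}-\bar a_jg_n(x)\big)\Big\|_4\lesssim\frac\sigma{\sqrt Q}.\tag{18}$$

The sum in the first term has independent contributions from the domains, each at most $\kappa\sigma^2/Q^2$, so a second-moment calculation bounds it. The same sum is the conditional variance of the Gaussian part of the second term.

What remains is $\sum_ng_n(x)\sum_jc_{nj}(m_{nj}^2-\bar a_j)$. Its summands are independent, centred and bounded by $2\kappa\sigma/Q$. By Cauchy–Schwarz their total variance is at most $\kappa\sum c_{nj}^2\bar a_j$. Expanding the fourth moment proves (18).

Apply (18) to $U$, $U'$ and $\nabla U$, with $\sigma$ of order $M_1r$, $1$ and $M_1\sqrt s\,r$, respectively. Given $\eta\in(0,1/2)$ and $M_1$, for large $C_0$ we obtain

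$$|e|\le|e_*|+r\epsilon_1,\qquad |1+U'|\lesssim\min\Big(1,\frac{|e_*|}{M_1r_*}\Big)+\epsilon_2,\qquad |\nabla U|\le\sqrt s\,r\,\epsilon_3,$$

where each $\epsilon_i$ has conditional $L^4$ norm at most $\eta$.

*Closing the induction.* For large $M_2$ we get $\|e\|_4\le r_*+\eta r\le r$. By Hölder's inequality, the conditional $L^2$ norm of $(1+U')(1+|e|/r)$ is

$$\lesssim\Big(\frac1{M_1}+\frac{r_*}r+\eta\Big)\Big(1+\frac{|e_*|}{r_*}\Big).$$

Inserting this in (17) and using the induction hypothesis gives

$$\big\||\nabla\theta|(1+|e|/r)\big\|_2\lesssim\big(M_1^{-1}+M_2^{-1/2}+\eta\big)\sqrt s\,r .$$

Choose $M_1,M_2,\eta$ so that the left side is at most $\sqrt s\,r/2$, and then choose $C_0$.

It remains to make $e$ bounded. Replace it by $R\chi(e/R)$, where $\chi$ is smooth and bounded, $\chi(t)=t$ on $[-1,1]$, and $0\le\chi'\le1$. This does not increase $|e|$, and it increases $|\nabla\theta|$ by at most $\gamma^{-1/2}1_{|e|>R}$. So (15) holds for large $R$. ∎

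**Proof of Theorem 1.** Inequality (11) with $e=0$ gives $\widetilde{r_V}\le1/\gamma$. With Proposition 5 for $b=1$, it gives $\widetilde{r_V}\le2C_0^2/\Psi^2$. Together with Proposition 3, Proposition 1 and (8), this proves the first part of (5).

Since $\widetilde{\delta^2}(s)=2\widetilde{r_V}(s)/s^2$,

$$\frac1t\int_0^\infty e^{-u/t}\delta^2(u)\,du\asymp L(t)^2.\tag{19}$$

Let $\delta_*(t)=\max_{u\le t}\delta(u)$. Stationarity of the increments gives

$$\delta(u)\le(u/t)\delta(t)+\delta_*(t),\qquad \delta(u)\le\delta(u')+\delta(u+u').$$

The first inequality bounds the left side of (19) by $5\delta_*(t)^2$. Squaring the second and averaging over $u'\in[0,t]$ gives the reverse bound up to a constant. This proves (5).

Finally, the first inequality gives $M\delta(t)\ge\delta_*(Mt)-\delta_*(t)$. Under the extra condition, the right side is $\gtrsim L(t)$ for one sufficiently large $M$. ∎

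**Proof of Theorem 2.** Constants may now depend on $\bar K$. Karamata's theorem [14] gives $L\asymp1/\bar K$.

In the original medium, $\bar K-\bar K^{\rm s}\lesssim1/t$, and

$$\bar K^{\rm s}(Mt)\le a(1/t)+e^{1-M}\bar K^{\rm s}(t).$$

Potter's bounds with a large fixed $M$ therefore give

$$a(1/t)\gtrsim1/L(t).\tag{20}$$

This also holds in the finite media of Proposition 1, with the same function $L$.

*Moments.* We use the forward–backward martingale decomposition [18]. Take $\theta=\theta_R$ from Proposition 4, with $b=1$ and $\lambda=1/t$. Subtracting Itô's formulas for the process and its time reversal gives

$$\theta(Y_t)-\theta(Y_0)=\int_0^tV\,D\theta\,du+\tfrac12(\mathcal M_t-\mathcal M_t^*).$$

Both martingales have quadratic variation $2\int_0^t|\nabla_z\theta|^2du$. Apply the Burkholder–Davis–Gundy inequality and let $R\to\infty$. With (20), this gives $\|\Delta X(t)\|_q\lesssim L(t)$ for all $q\ge2$. Theorem 1 and Hölder's inequality then prove i).

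Now take $q=4/\alpha$ and chain dyadically down to intervals of length between $1$ and $2$, on which we bound the displacement by $\int|V|$. Potter's bounds give

$$\mathbb E\max_{u\le t}|\Delta X(u)|\lesssim\sum_{i:\,2^i\le t}2^{i\alpha/4}L(t2^{-i})\lesssim L(t).\tag{21}$$

*Reflection at the midpoint.* Put $k=p/L(t)$ and $\tau=t/2$. We may assume $k\le1/8$, since otherwise (6) is trivial for large $C$. Let

$$\psi(Y)=\mathbb E\big[e^{ik\Delta X(\tau)}\mid Y_0=Y\big],$$

and let $\psi_{\rm o}$ be its odd part in $v$. Conditioning on $Y_\tau$ and reversing the first half of the path gives

$$\mathbb Ee^{ik\Delta X(t)}=\mathbb E\big[\psi\,\overline{\psi\circ\iota}\big]=\|\psi\|_2^2-2\|\psi_{\rm o}\|_2^2.\tag{22}$$

Let $f$ be real and odd in $v$, with $\|f\|_2\le1$. For every $u\ge0$,

$$\langle f,\psi\rangle=\mathbb E\big[f(Y_u)e^{ik(X(u+\tau)-X(u))}\big].$$

Replacing the exponential by $e^{ik\Delta X(\tau)}$ changes this by at most $2k\delta(u)\le2ku$. Average against $se^{-su}du$. By (13) and (10), $\|s\hat f\|_2^2\le s\|f\|_-^2\le s/\gamma$. Hence

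$$|\langle f,\psi\rangle|\le\sqrt{s/\gamma}+2k/s .$$

The choice $s=k^{2/3}$ gives $\|\psi_{\rm o}\|_2^2\lesssim k^{2/3}$. It remains to bound $\|\psi\|_2$ from below.

*A narrow well.* Set $d=\lfloor1/(4k)\rfloor\ge2$, and define

$$I_+=\{d+1,\dots,2d\},\qquad I_-=-I_+,\qquad J_0=[-d+1,d-1],\qquad J_1=[-2d-1,2d+1].$$

Use only slow modes with $\lambda_j\le1/(4\tau)$, and put $Q_\pm=\sum_{n\in I_\pm,\,j}m_{nj}^2$. By (20), their common mean satisfies $\bar Q\gtrsim1/p$. Also $\mathbb EQ_\pm^2\le\bar Q^2+\kappa\bar Q$. By the Paley–Zygmund inequality, the event $G=\{Q_+,Q_-\ge\bar Q/2\}$ has probability $\mathbb P(G)\gtrsim p^{-2}$.

For a depth $h>0$, define on $G$

$$\mu_{nj}=\mp h\,m_{nj}/Q_\pm\qquad(n\in I_\pm),$$

and set all other components to zero. Then $|\mu|^2\lesssim ph^2$ and $\sum|\mu_{nj}|m_{nj}=2h$. The function $\sum\mu_{nj}m_{nj}g_n(x)$ equals $h$ on $J_0$ and vanishes outside $J_1$.

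Let $\mathbf E$ denote expectation with $X(0)$ integrated against Lebesgue measure on $\mathbb R$. The weight

$$\Omega=1_G\,1_{J_0}(x)\exp(\mu\cdot y-|\mu|^2/2)$$

satisfies, for some constant $C_1$,

$$\mathbf E\Omega=\mathbb P(G)|J_0|e^h,\qquad \mathbf E\Omega^2\le\mathbb P(G)|J_0|e^{2h+C_1ph^2}.\tag{23}$$

*Escape from the well.* By time reversal,

$$\mathbf E\big[\Omega(Y_0)1_{X(\tau)\notin J_1}\big]=\mathbf E\big[1_{X(0)\notin J_1}\Omega(Y_\tau)\big].\tag{24}$$

Solving the equation for $y$ gives

$$y_{nj}(\tau)=\zeta_{nj}(\tau)+m_{nj}\Big[e^{-\lambda_j\tau}g_n(X(0))+\int_0^\tau\lambda_je^{-\lambda_j(\tau-u)}g_n(X(u))\,du\Big].$$

The bracket differs from $g_n(X(0))$ by at most $\lambda_j\tau\le1/4$. So for $X(0)\notin J_1$ we have $\mu\cdot y(\tau)\le\mu\cdot\zeta(\tau)+h/2$.

Moreover, $\Omega(Y_\tau)$ vanishes unless the particle enters $J_1$ by time $\tau$. Until it does, it feels none of the domains in $I_\pm$. The entrance event is therefore independent of $G$, $\mu$ and $\mu\cdot\zeta(\tau)$. Hence (24) is at most

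$$e^{h/2}\,\mathbb P(G)\int_{x\notin J_1}\mathbb P_x(X\text{ enters }J_1\text{ by time }\tau)\,dx\lesssim e^{h/2}\,\mathbb P(G)L(t).$$

The last step sums over unit cells and uses (21).

Since $|J_0|\gtrsim L(t)/p$, choosing $h=C_2\ln p$ with $C_2$ large makes (24) at most $\mathbf E\Omega/10$. A path from $J_0$ to $J_1$ has $|k\Delta X(\tau)|\le3kd\le3/4$. Therefore

$$\operatorname{Re}\mathbf E[\Omega\psi]\ge\big(\tfrac9{10}\cos\tfrac34-\tfrac1{10}\big)\mathbf E\Omega\ge\tfrac12\mathbf E\Omega .$$

By periodicity, $\mathbf E[1_{J_0}|\psi|^2]=|J_0|\,\|\psi\|_2^2$. The Cauchy–Schwarz inequality and (23) now give

$$\|\psi\|_2^2\ge\tfrac14\mathbb P(G)e^{-C_1ph^2}\ge e^{-Cp\ln^2p}.$$

With (22) and Proposition 1, this proves (6).

By i), the laws of $\Delta X(t)/L(t)$ are tight, and every limit point has positive variance. By (6), its characteristic function is at least $e^{-Cp\ln^2p}$ for all $p\ge2$. No Gaussian law of positive variance has this property. ∎
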